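\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Km}{\mathcal{K}^{\mu}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\acleq}{\operatorname{acl}^{eq}}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\base}{base}

\title{On ampleness and the laws of forking in strongly minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given disjoint pairs of tuples in a strongly minimal theory, record how much the two
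members of each pair fork over each set of the other tuples. We determine exactly which
systems of numbers arise. They are subject only to non-negativity and to the linear
identities valid for all set functions, and a single strongly minimal theory realizes
them all.

In particular Morley rank can violate Ingleton's inequality, which holds in vector
spaces, in algebraically closed fields of characteristic zero and in Hrushovski's
strongly minimal set. Forking can also follow a pattern of independence that is
impossible for finitely valued random variables. Our theory interprets no infinite
group, and it is $2$-ample but not $3$-ample. An appendix shows that neither the degree
of ampleness nor the restriction to pairs can be improved.
\end{abstract}

\section{Introduction}

Geometric stability theory grew out of the expectation that independence in a strongly
minimal set should behave as it does in linear algebra or in algebraic geometry. This
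paper is about how much of that expectation survives. For tuples $a,b,c$ in a strongly
minimal theory put
$$I(a;b\mid c)=\RM(a/c)-\RM(a/bc),$$
and omit $c$ when it is empty. This number measures how much $a$ forks with $b$ over
$c$. In a vector space $I(a;b)$ is the dimension of the intersection of the two spans.
Ingleton noticed that this imposes an inequality which does not follow from the
submodularity of dimension.

\begin{thm}[\cite{Ingleton}]
Any four finite tuples in a vector space satisfy
\begin{equation}\label{Ing}
I(a;b)\leq I(a;b\mid c)+I(a;b\mid d)+I(c;d).
\end{equation}
\end{thm}

The case in which the right-hand side vanishes is a statement about forking alone.
\begin{itemize}
\item[(L)] \emph{If $c$ is independent from $d$, and $a$ is independent from $b$ both
over $c$ and over $d$, then $a$ is independent from $b$.}
\end{itemize}
In a vector space the reason is that whatever $a$ and $b$ have in common lies in the
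span of $c$ and in the span of $d$. Outside one-based theories intersections no longer
control forking, but the inequality persists. It holds for transcendence degree in
characteristic zero, where algebraic independence is linear independence of
differentials. It also survived Hrushovski's refutation of Zilber's trichotomy
conjecture \cite{Hru}, as one sees by combining work of Evans and Mason.

\begin{thm}[\cite{EvMat,Mason}]
Every finite subset of the pregeometry of Hrushovski's strongly minimal set is a
gammoid, and hence is representable by vectors over an infinite field.
\end{thm}

Zilber has proposed that Hrushovski's examples should be understood through analytic
prototypes, such as complex exponentiation \cite{Zilber}. Here too the geometry is
linear, since exponential algebraic closure is defined by derivations \cite{Kirby}.

The usual way to measure the distance from one-basedness is Pillay's hierarchy
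\cite{PiAmp}, in the form given by Evans \cite{EvAmp}.

\begin{defi}\label{Ample}
A stable theory is \emph{$n$-ample} if, over some set of parameters, there are tuples
$a_0,\ldots,a_n$ such that $a_0$ forks with $a_n$, we have
$\acleq(a_0)\cap\acleq(a_1)=\acleq(\emptyset)$, and for $1\leq i<n$:
\begin{enumerate}
\item $a_{i+1}$ is independent from $a_0\ldots a_{i-1}$ over $a_i$;
\item $\acleq(a_0\ldots a_{i-1}a_i)\cap\acleq(a_0\ldots a_{i-1}a_{i+1})
=\acleq(a_0\ldots a_{i-1})$.
\end{enumerate}
A theory which is not $2$-ample is called \emph{CM-trivial}.
\end{defi}

Algebraically closed fields are $n$-ample for all $n$, and so are non-abelian free
groups, by Ould Houcine--Tent \cite{OT} and Sklinos \cite{Sk}. The hierarchy is strict
\cite{BMZ,Tent}, and M\"uller and Tent \cite{MT} constructed an almost strongly minimal
structure which is $2$-ample but not $3$-ample. These results show that complicated
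configurations occur. They do not say which laws constrain the configurations, or
whether a strongly minimal geometry can escape the laws of linear algebra at all. To our
knowledge no theory of finite Morley rank was known to violate (\ref{Ing}).

Each term of (\ref{Ing}) compares the two members of one of the disjoint pairs
$\{a,b\}$ and $\{c,d\}$. We settle the question for all laws of this shape. Let
$\Omega_n=\{1,\ldots,2n\}$, and call $2i-1$ and $2i$ \emph{partners}. For a function
$\rho$ from the subsets of $\Omega_n$ to $\Z$, partners $u,u'$ and
$K\subseteq\Omega_n\setminus\{u,u'\}$, put
$$I_\rho(u;u'\mid K)=\rho(Ku)+\rho(Ku')-\rho(Kuu')-\rho(K).$$
Call $\rho$ \emph{admissible} if all these numbers are non-negative. The rank function
of $2n$ tuples in a strongly minimal theory is admissible. Our main result is a converse.

\begin{thm}\label{Main}
There is a countable strongly minimal theory $T$ with the following properties.
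\begin{itemize}
\item[(i)] For every $n\geq2$ and every admissible $\rho$ on $\Omega_n$ there are finite
real tuples $x_1,\ldots,x_{2n}$ such that
$$I\bigl(x_u;x_{u'}\mid (x_k)_{k\in K}\bigr)=I_\rho(u;u'\mid K)$$
for all partners $u,u'$ and all $K\subseteq\Omega_n\setminus\{u,u'\}$.
\item[(ii)] $T$ interprets no infinite group.
\item[(iii)] $T$ is $2$-ample and not $3$-ample.
\end{itemize}
\end{thm}

Thus an inequality or implication between these quantities holds in all strongly minimal
theories if and only if it holds for all admissible functions. The smallest case is
already new. Name the elements of $\Omega_2$ as $a,b,c,d$, and let $\rho$ be $-1$ on
$\{a,b\}$ and $0$ elsewhere.

\begin{cor}\label{Four}
In $T$ there are real tuples $a,b,c,d$ such that:
\begin{itemize}
\item $c$ is independent from $d$ over $\emptyset$, over $a$ and over $b$;
\item $a$ is independent from $b$ over $c$, over $d$ and over $cd$;
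\item $a$ forks with $b$ over $\emptyset$.
\end{itemize}
\end{cor}

So (L) and (\ref{Ing}) fail in $T$. Consequently the pregeometry of $T$ has a finite
subset on which no positive multiple of the rank is the dimension function of a family
of subspaces. This rules out any prototype for $T$ in which dimension is computed from
derivations or Jacobians. There is no probabilistic prototype either. Zhang and Yeung
\cite{ZY97} proved that finitely valued random variables with $I(c;d)=I(c;d\mid a)=0$
satisfy (\ref{Ing}), with $I$ read as mutual information, so they cannot have the
pattern of Corollary \ref{Four}.

Section \ref{Prel} fixes the background. In Section \ref{Graphs} we define a
predimension on labelled graphs and prove that it is submodular, which is the main new
step. Section \ref{Collapse} collapses the construction to a strongly minimal theory,
and Section \ref{Wit} proves Theorem \ref{Main}. The appendix shows that (L) holds in
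CM-trivial strongly minimal theories, and that part (i) becomes false if one pair is
replaced by a triple.

\begin{rmk}
The collapse follows Hrushovski \cite{Hru}, in the presentation of \cite[Section
10.4]{TZ}. The closest earlier construction is that of M\"uller and Tent \cite{MT}. There,
as here, amalgamation creates new relations, the predimension has positive correction
terms, and submodularity holds only for suitably closed sets. On the side of information
theory, random variables violating (\ref{Ing}) were found by Mat\'u\v{s} and Studen\'y
\cite{MS}. Kaced and Romashchenko \cite{KR} showed that the conditional inequality of
\cite{ZY97} fails for limits of entropy functions. Those examples are not stable
first-order structures. What we add is a finite system of labels with a quadratic cost,
which keeps the correlations created by repeated amalgamation under exact control.
\end{rmk}

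\section{Preliminaries}\label{Prel}

We assume the basic stability theory of \cite{TZ}. Juxtaposition denotes union.

\subsection{Rank and imaginaries}
In a strongly minimal theory the Morley rank of a real tuple is its dimension in the
pregeometry of algebraic closure. Morley rank is additive, also on imaginaries. So
$I(a;b\mid c)$ is symmetric in $a,b$ and non-negative, and it vanishes exactly when $a$
and $b$ are independent over $c$. Over a model, every imaginary is interalgebraic with a
finite real tuple \cite[Section 8.4]{TZ}.

\begin{lemma}\label{Real}
If a strongly minimal theory is $n$-ample, this is witnessed by finite real tuples over a
finite real set $Q$.
\end{lemma}
\begin{proof}
The conditions of Definition \ref{Ample} are preserved by adding parameters independent
from the witnesses (see \cite{PiFMR,PiAmp}). So we may assume that the parameters form a
model $M_0$ and that $\bar a=a_0\ldots a_n$ is real. Choose a finite $Q\subseteq M_0$
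over which $\bar a$ is independent from $M_0$. Every subtuple $x$ of $\bar a$ has the
same rank over $Q$ as over $M_0$, and $\acleq(M_0x)\cap\acleq(Q\bar a)=\acleq(Qx)$. Hence
the conditions hold over $Q$.
\end{proof}

\subsection{Set functions}
Subtracting a constant and an additive function from $\rho$ does not change $I_\rho$. We
may therefore assume that $\rho$ is \emph{normalized}, meaning that it vanishes on sets
with at most one element. Let $m$ be its M\"obius transform, so that
$\rho(X)=\sum_{S\subseteq X}m(S)$. Then $m$ also vanishes on such sets, and
\begin{equation}\label{Mob}
I_\rho(u;u'\mid K)=-\sum_{S\subseteq K}m(Suu').
\end{equation}

\section{A predimension on labelled graphs}\label{Graphs}

Fix $n\geq2$ and a normalized admissible $\rho$ on $\Omega_n$. Put $r=2n-2$ and
$\Delta=4r+1$.

The predimension will be a large multiple of a classical one, counting vertices and
edges, plus a small correction which carries $\rho$. Edges will join tuples that are not
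partners. Their weight absorbs every failure of submodularity in the correction, except
between non-adjacent vertices. There we need exact control, and the labels provide it.

\subsection{Labels and weights}

\begin{defi}
A \emph{labelled graph} is a simple graph with the following additional data.
\begin{itemize}
\item Each vertex has a colour in $\Omega_n$. The colours of the ends of an edge are
distinct and are not partners.
\item Each pair of distinct non-adjacent vertices has a label in
$\{0,\ldots,r\}\cup\{*\}$. The label $*$ is allowed only if the two colours are partners.
\end{itemize}
A pair whose label is a number is \emph{numbered}. A set of vertices is \emph{standard}
if it contains no numbered pair.
\end{defi}

The vertices of a standard set $S$ have distinct colours, and $S$ is determined up to
isomorphism by its set of colours $\col(S)$. Let $\Gamma$ be the standard labelled graph
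with one vertex of each colour. Every vertex of $\Gamma$ has degree $r$.

\begin{defi}
Let $x,z$ be non-adjacent vertices of colours $u,u'$, and let $Y$ be a set of common
neighbours of $x$ and $z$. We call $Y$ \emph{exceptional} for $x,z$ if $u,u'$ are
partners, $Y$ is standard, and $I_\rho(u;u'\mid\col(Y))=0$. If $|Y|\leq r$, the
\emph{default label} over $Y$ is $*$ when $Y$ is exceptional, and $|Y|$ otherwise.

The pair $x,z$ is \emph{neutral} in a set $X$ if the set $Y$ of all its common
neighbours in $X$ has at most $r$ elements, and the pair has the default label over $Y$.
\end{defi}

Fix an integer $\lambda>2^{\Delta}\max|m|$. The \emph{weight} $\omega(S)$ of a set $S$ of
at least two vertices is the sum of those of the following terms that apply, each counted
once:
\begin{itemize}
\item[(W1)] $m(\col(S))$, if $S$ is standard;
\item[(W2)] $-\lambda j^2$, if $S$ is a pair with label $j\in\{0,\ldots,r\}$;
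\item[(W3)] $\lambda(2j-1)$, if $S$ consists of a numbered pair with label $j$ and one
common neighbour of it;
\item[(W4)] $-2\lambda$, if $S$ consists of a numbered pair and two common neighbours of
it;
\item[(W5)] $-1$, if $S$ consists of a numbered pair with label $j$ and a set of $j$
common neighbours which is exceptional for it.
\end{itemize}
Inspecting the five cases, we see that
\begin{equation}\label{Match}
\text{if $\omega(S)\neq0$, then each vertex of $S$ has at most one non-neighbour in $S$.}
\end{equation}
For non-adjacent $x,z$ and a finite set $Y$ of common neighbours, define the \emph{cost}
$$\kappa(x,z\mid Y)=-\sum_{S\subseteq Y}\omega(Sxz).$$

\begin{lemma}\label{Cost}
If $|Y|\leq\Delta$, then $\kappa(x,z\mid Y)\geq0$. If $|Y|\leq r$, then
$\kappa(x,z\mid Y)=0$ if and only if $x,z$ has the default label over $Y$.
\end{lemma}
\begin{proof}
Let $k=|Y|$. We take cases according to the label.
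\begin{itemize}
\item[(i)] Suppose it is a number $j$. Then (W1) does not occur, and (W2)--(W4)
contribute
$$\lambda j^2-\lambda(2j-1)k+2\lambda\binom k2=\lambda(k-j)^2$$
to the cost. The terms (W5) contribute the number of exceptional $j$-element subsets of
$Y$. So the cost is non-negative, and it is zero exactly when $k=j$ and $Y$ is not
exceptional.
\item[(ii)] Suppose it is $*$ and $Y$ is standard. Only (W1) occurs, and by (\ref{Mob})
the cost is $I_\rho(u;u'\mid\col(Y))$. This is non-negative, and it is zero exactly when
$Y$ is exceptional.
\item[(iii)] Suppose it is $*$ and $Y$ contains a numbered pair. That pair, together with
$x,z$, contributes $2\lambda$ through (W4). The terms (W2) and (W3) do not occur, the
other terms (W4) and (W5) only add to the cost, and the terms (W1) have total absolute
value at most $2^\Delta\max|m|$. So the cost is positive.\qedhere
\end{itemize}
\end{proof}

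Choose an integer $C\geq1$ such that $\sum_{S\subseteq Z,\,|S|\geq2}|\omega(S)|\leq C$ for
every labelled graph $Z$ with at most $\Delta+2$ vertices. Put
$$e=4(r+2)C,\qquad w=(r+\tfrac14)e.$$
Writing $\ed(X)$ for the number of edges in a finite set $X$, define
$$\delta(X)=w|X|-e\cdot\ed(X)+\sum_{S\subseteq X,\ |S|\geq2}\omega(S).$$

\begin{lemma}\label{Vertex}
Let $v\notin X$, let $W$ be the set of neighbours of $v$ in $X$, and assume
$|W|\leq\Delta$. For $x\in X\setminus W$ let $W_x$ be the set of neighbours of $x$ in
$W$. Then
$$\delta(Xv)-\delta(X)=w-e|W|+\theta(v,W)-\sum_{x\in X\setminus W}\kappa(v,x\mid W_x),$$
where $\theta(v,W)=\sum_{\emptyset\neq S\subseteq W}\omega(Sv)$. Here $|\theta(v,W)|\leq C$
and each cost lies between $0$ and $C$. In particular
\begin{equation}\label{Crude}
\delta(Xv)-\delta(X)\leq w+C-e|W|.
\end{equation}
\end{lemma}
\begin{proof}
Consider a set of non-zero weight containing $v$. By (\ref{Match}) it either lies in $Wv$,
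or contains exactly one $x\in X\setminus W$ and otherwise lies in $W_xv$. This gives the
formula. The bounds come from the choice of $C$ and from Lemma \ref{Cost}.
\end{proof}

\subsection{Submodularity}
The function $\delta$ need not be submodular on arbitrary sets. It is submodular on the
following ones.

\begin{defi}
A labelled graph is \emph{sparse} if $\ed(X)\leq(r+\frac12)|X|$ for all finite subsets
$X$. A subset $A$ is \emph{convex} if every vertex outside $A$ has at most $r$ neighbours
in $A$. We write $\hull X$ for the smallest convex set containing $X$.
\end{defi}

Convexity is transitive and is preserved by intersections and directed unions. The set
$\hull X$ is obtained by repeatedly adding a vertex with at least $r+1$ neighbours in the
current set. In a sparse graph, $h$ such steps give $(r+1)h\leq(r+\frac12)(|X|+h)$. So the
hull of a finite set is finite.

Every non-empty finite subset of a sparse graph has a vertex of degree at most $2r+1$
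within that subset. It can therefore be ordered so that each vertex has at most $2r+1$
earlier neighbours. We call this a \emph{sparse order}.

For convex sets $A,B$ we say that $AB$ is a \emph{free amalgam} (of $A$ and $B$ over
$A\cap B$) if all pairs $x\in A\setminus B$, $z\in B\setminus A$ are non-adjacent and
neutral in $AB$. The common neighbours in $AB$ of such a pair then lie in $A\cap B$.

\begin{prop}\label{Submod}
Let $A,B$ be finite convex subsets of a sparse labelled graph. Then
$$\delta(\hull{AB})+\delta(A\cap B)\leq\delta(A)+\delta(B),$$
with equality if and only if $AB$ is convex and is a free amalgam.
\end{prop}
\begin{proof}
We first compare $\delta(AB)-\delta(A)$ with $\delta(B)-\delta(A\cap B)$. Put a sparse
order on $B\setminus A$. For $v\in B\setminus A$, let $X$ and $X'$ be obtained by adding
the predecessors of $v$ to $A\cap B$ and to $A$ respectively. Let $W\subseteq W'$ be the
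sets of neighbours of $v$ in $X$ and $X'$, and let $\ell=|W'\setminus W|$. Since $A$ is
convex, $|W'|\leq 3r+1\leq\Delta$. By Lemma \ref{Vertex}, the difference
$$\bigl(\delta(X'v)-\delta(X')\bigr)-\bigl(\delta(Xv)-\delta(X)\bigr)$$
is equal to
\begin{multline*}
-e\ell+\theta(v,W')-\theta(v,W)
-\sum_{x\in X\setminus W}\bigl(\kappa(v,x\mid W'_x)-\kappa(v,x\mid W_x)\bigr)\\
-\sum_{x\in(A\setminus B)\setminus W'}\kappa(v,x\mid W'_x).
\end{multline*}
Suppose $\ell>0$. A term of the first sum vanishes unless $x$ is adjacent to an element of
$W'\setminus W\subseteq A\setminus B$. Each such element has at most $r$ neighbours in
the convex set $B\supseteq X$. So the difference is at most $-e\ell+2C+r\ell C$, which is
negative. If $\ell=0$, only the last sum remains, and the difference is at most $0$.

Summing over $v$ gives $\delta(AB)+\delta(A\cap B)\leq\delta(A)+\delta(B)$. Equality
requires that no edge joins $A\setminus B$ to $B\setminus A$. When there is no such edge,
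the set $W'_x$ in the last sum consists of all common neighbours of $v$ and $x$ in $AB$,
and it has at most $r$ elements. By Lemma \ref{Cost}, equality therefore holds exactly
when $AB$ is a free amalgam.

It remains to show that $\delta(\hull{AB})<\delta(AB)$ if $h=|\hull{AB}\setminus AB|>0$.
Add the $h$ vertices in a sparse order. Each has at most $r$ neighbours in $A$, at most
$r$ in $B$, and at most $2r+1$ among its predecessors, so (\ref{Crude}) applies. By the
construction of the hull at least $(r+1)h$ edges are added in total. Hence
$$\delta(\hull{AB})-\delta(AB)\leq h\bigl(w+C-(r+1)e\bigr)<0.\qedhere$$
\end{proof}

\begin{lemma}\label{RelSparse}
Let $A$ be a finite convex subset of a sparse labelled graph, and suppose that
$\delta(Y)\geq\delta(A)$ for all finite convex $Y\supseteq A$. Then
$\ed(Y)-\ed(A)\leq(r+\frac12)|Y\setminus A|$ for all finite $Y\supseteq A$.
\end{lemma}
\begin{proof}
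Passing to $\hull Y$ adds at least $r+1$ edges for each new vertex, so we may assume that
$Y$ is convex. Adding $Y\setminus A$ to $A$ in a sparse order, (\ref{Crude}) gives
$$0\leq\delta(Y)-\delta(A)\leq(w+C)|Y\setminus A|-e\bigl(\ed(Y)-\ed(A)\bigr).$$
Now use $w+C\leq(r+\frac12)e$.
\end{proof}

\begin{lemma}\label{Model}
The graph $\Gamma$ is sparse, all its subsets are convex, and $\delta$ is strictly
increasing on them. For $X\subseteq\Gamma$ we have
$\delta(X)=w|X|-e\cdot\ed(X)+\rho(\col(X))$.
\end{lemma}
\begin{proof}
All degrees equal $r$, and only (W1) applies to subsets of $\Gamma$. Adding a vertex to a
subset increases $\delta$ by at least $w-re-C>0$.
\end{proof}

\section{The collapse}\label{Collapse}

We treat all functions $\rho$ at once. Let $t$ range over the countably many pairs
$(n,\rho)$ with $n\geq2$ and $\rho$ normalized and admissible. A subscript $t$ marks the
corresponding objects of Section \ref{Graphs}.

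From now on a \emph{structure} has a sort $D$ of \emph{points} and, for each $t$, a sort
$V_t$ of \emph{vertices} carrying a labelled graph for $t$. There is also an
\emph{incidence} relation between each $V_t$ and $D$. Sorts may be empty. Adjacency,
convexity, sparseness and hulls are understood in each $V_t$ separately, and ignore
points and incidences. For finite $X$ put
$$\delta(X)=\sum_t\delta_t(X\cap V_t)+|X\cap D|-(\text{number of incidences in }X).$$
We call $AB$ a free amalgam if it is one in each $V_t$ and no incidence joins
$A\setminus B$ to $B\setminus A$. The number of incidences is monotone and supermodular,
so Proposition \ref{Submod} holds for sparse structures, including its description of
equality.

\subsection{Strong subsets and amalgams}
A convex subset $A$ of a sparse structure $N$ is \emph{strong}, written $A\leq N$, if
$\delta(Y\cap A)\leq\delta(Y)$ for all finite convex $Y\subseteq N$. It follows directly
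that $\leq$ is transitive and that the intersection of two strong subsets is strong. By
Proposition \ref{Submod}, a finite convex $A$ is strong if and only if
$\delta(A)\leq\delta(Y)$ for all finite convex $Y\supseteq A$.

Let $\K$ be the elementary class of sparse structures in which $\delta$ is non-negative on
finite convex sets. For a finite subset $X$ of $N\in\K$ put
$$\dim(X)=\min\{\delta(Y): Y\supseteq X\text{ finite and convex}\}.$$
A set attaining the minimum is strong. So there is a smallest strong set
$\cl(X)\supseteq X$. It is finite, and $\delta(\cl(X))=\dim(X)$. A finite convex set $A$
is strong exactly when $\delta(A)=\dim(A)$. The function $\dim$ is monotone, and it is
submodular by Proposition \ref{Submod}. We write $\dim(x/X)=\dim(Xx)-\dim(X)$.

Suppose that $M,E$ are structures and that $A=M\cap E$ is a convex substructure of both.
There is a unique structure $M\otimes_AE$ on $M\cup E$ which is their free amalgam. We add
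no edges or incidences, and give each new pair of vertices of the same sort the default
label over its common neighbours. These lie in $A$, and by convexity there are at most
$r_t$ of them. Both $M$ and $E$ are convex in $M\otimes_AE$.

\begin{lemma}\label{Amalg}
Let $M,E\in\K$, and let $A=M\cap E$ be finite, convex in $M$ and strong in $E$. Then
$N=M\otimes_AE$ belongs to $\K$ and $M\leq N$.
\end{lemma}
\begin{proof}
Fix $t$, and let $Y\supseteq A\cap V_t$ be a finite convex subset of $E\cap V_t$. Then
$AY$ is convex in $E$, so
$\delta_t(Y)-\delta_t(A\cap V_t)\geq\delta(AY)-\delta(A)\geq0$. By Lemma \ref{RelSparse},
any $k$ vertices of sort $t$ in $E\setminus A$ lie on at most $(r_t+\frac12)k$ edges
joining them to each other or to $A$. As $M$ is sparse, so is $N$.

Now let $Y\subseteq N$ be finite and convex, and put $M_0=\hull{A\cup(Y\cap M)}\subseteq
M$. The set $M_0E$ is convex, so it contains $Z=\hull{YM_0}$. Thus $Z$ is the free amalgam
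of $M_0$ and $Z\cap E$ over $A$. Two applications of Proposition \ref{Submod} give
$$\delta(Y)-\delta(Y\cap M)\geq\delta(Z)-\delta(M_0)=\delta(Z\cap E)-\delta(A)\geq0.$$
Hence $M\leq N$. Since $M\in\K$, it follows that $N\in\K$.
\end{proof}

Let $X$ be convex in $XP$, where $P$ is finite and disjoint from $X$. Say that $x\in X$ is
\emph{attached} to $P$ if it is adjacent or incident to an element of $P$, or if it forms
with a vertex of $P$ of the same sort a pair which is not neutral in $XP$. Let
$\base(P/X)$ be the hull of the set of attached elements. The following two observations
come straight from the definitions.
\begin{itemize}
\item[(B1)] For convex $B\subseteq X$, we have $XP=X\otimes_BBP$ if and only if
$\base(P/X)\subseteq B$. In that case $\base(P/B)=\base(P/X)$.
\item[(B2)] In $M\otimes_AE$, every finite $P\subseteq E\setminus A$ has
$\base(P/M)\subseteq A$.
\end{itemize}

\subsection{Good pairs}

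\begin{defi}
A \emph{good pair} $(B,P)$ is a finite structure $BP\in\K$, partitioned into a convex set
$B$ and a non-empty set $P$, such that $\base(P/B)=B$, $\delta(BP)=\delta(B)$, and
$\delta(Y)>\delta(B)$ for every convex $Y$ strictly between $B$ and $BP$.

A \emph{$k$-fan} of $(B,P)$ is the free amalgam $BP_1\ldots P_k$ of $k$ copies of $BP$
over $B$. The sets $P_i$ are its \emph{petals}.
\end{defi}

In a fan, the union of $B$ with any set of petals is convex and has predimension
$\delta(B)$.

Call $A\leq E$ \emph{minimal} if $A\neq E$ and no strong subset of $E$ lies strictly
between them. Suppose that $E\in\K$ is finite, $A\leq E$ is minimal, and
$\delta(E)=\delta(A)$. Put $P=E\setminus A$ and $B=\base(P/A)$. Then $E=A\otimes_BBP$, and
$(B,P)$ is good. Indeed, a convex $Y$ between $B$ and $BP$ gives a convex $AY\subseteq E$
with $\delta(AY)-\delta(A)=\delta(Y)-\delta(B)$, and if this number is $0$ then $AY\leq E$.

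Put $r(x)=r_t$ for $x\in V_t$ and $r(x)=1$ for $x\in D$. For finite $B\in\K$ define
$$\nu(B)=\delta(B)+\sum_{x\in B}r(x),\qquad\mu(B)=2\nu(B).$$
Note that $\nu(B)\geq|B|$. Let $\Km$ be the class of $N\in\K$ such that, for every good
pair $(B,P)$, no convex substructure of $N$ is a $(\mu(B)+1)$-fan of $(B,P)$. This class
is elementary and is closed under convex substructures.

\begin{lemma}\label{Fan}
Let $M\leq N\in\K$, and let $BP_1\ldots P_k$ be a fan of a good pair which is convex in
$N$.
\begin{itemize}
\item[(i)] If $B\subseteq M$, each petal is contained in $M$ or disjoint from $M$. In the
second case $MP_i$ is convex in $N$ and $\base(P_i/M)=B$.
\item[(ii)] If $B\not\subseteq M$, at most $\nu(B)$ petals meet $M$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Y_i=P_i\cap M$.

(i) The set $BY_i=BP_i\cap M$ is convex and $\delta(BY_i)\leq\delta(BP_i)=\delta(B)$. So
$Y_i$ is $\emptyset$ or $P_i$. Suppose that it is empty. For a finite $M_0\leq M$
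containing $B$ we have
$$\delta(M_0)\leq\delta(\hull{M_0P_i})\leq\delta(M_0)+\delta(BP_i)-\delta(B)=\delta(M_0).$$
Thus $M_0P_i$ is convex and equals $M_0\otimes_BBP_i$. Take the union over all such $M_0$
and apply (B1).

(ii) Each vertex $x\in B\setminus M$ has at most $r(x)$ neighbours in $M$. Discard the
petals for which $Y_i$ contains such a neighbour. There are at most $\sum_{x\in B}r(x)$ of
them. Discard also the petals with $Y_i=\emptyset$. Let $Z$ be the union of $B$ and the
$k'$ remaining petals. It suffices to show that $k'\leq\delta(B)$.

Put $B_0=B\cap M$. For vertices in two different remaining sets $Y_i$, all common
neighbours in $Z$ lie in $B_0$. So $Z\cap M$ is the free amalgam of the sets $B_0Y_i$ over
$B_0$, and
$$\delta(B)=\delta(Z)\geq\delta(Z\cap M)
=\delta(B_0)+\sum_i\bigl(\delta(B_0Y_i)-\delta(B_0)\bigr).$$
By Proposition \ref{Submod}, the $i$-th term of the sum is at least
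$\delta(\hull{BY_i})-\delta(B)\geq0$. If it were $0$, then $BY_i$ would be convex, of
predimension $\delta(B)$, and equal to $B\otimes_{B_0}B_0Y_i$. Goodness would give
$Y_i=P_i$, and then $B=\base(P_i/B)\subseteq B_0$, a contradiction. So every term is at
least $1$, and $k'\leq\delta(B)$ because $\delta(B_0)\geq0$.
\end{proof}

\begin{prop}\label{MuAmalg}
Let $M,E\in\Km$ with $E$ finite. Suppose that $A=M\cap E$ is strong in both and that
$A\leq E$ is minimal. Then either $M\otimes_AE\in\Km$, or $E$ embeds over $A$ onto a
strong subset of $M$.
\end{prop}
\begin{proof}
By Lemma \ref{Amalg}, $N=M\otimes_AE$ is in $\K$, and both $M$ and $E$ are strong in it.
Suppose that $N$ contains a convex $(\mu(B)+1)$-fan of a good pair $(B,P)$. Every petal
meets $M$ or $E$, and there are more than $2\nu(B)$ petals. By Lemma \ref{Fan}(ii), $B$
lies in $M$ or in $E$.

Suppose $B\subseteq M$. Since $M\in\Km$, Lemma \ref{Fan}(i) gives a petal
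$P_i\subseteq E\setminus A$ with $\base(P_i/M)=B$. Hence $B\subseteq A$ by (B2). The same
argument applies with $M$ and $E$ exchanged. So in either case $B\subseteq A$, and there
are petals $P_i\subseteq E\setminus A$ and $P_j\subseteq M\setminus A$.

The sets $AP_i=MP_i\cap E$ and $AP_j=EP_j\cap M$ are convex, and both are isomorphic to
$A\otimes_BBP$ over $A$. They have predimension $\delta(A)$, so they are strong. By
minimality $E=AP_i$, and this is isomorphic over $A$ to $AP_j\leq M$.
\end{proof}

\begin{lemma}\label{Alg}
Let $A\leq M\in\Km$, and let $A\leq E\in\K$ with $E$ finite and $\delta(E)=\delta(A)$. Then
only finitely many embeddings of $E$ into $M$ over $A$ have convex image. Consequently
$\dim(x/A)=0$ implies that $x$ is algebraic over $A$.
\end{lemma}
\begin{proof}
A convex image has predimension $\delta(A)$, so it is strong. Refining $A\leq E$ to a chain
of minimal extensions, we may assume that it is minimal. Let $(B,P)$ be its good pair.

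Choose convex images $E_1,E_2,\ldots$ for as long as possible, with $E_i$ not contained in
$U_i=AE_1\ldots E_{i-1}$. Suppose inductively that $U_i$ is strong with
$\delta(U_i)=\delta(A)$. Then $U_i\cap E_i$ is strong, so it equals $A$ by minimality.
Proposition \ref{Submod} shows that $U_iE_i$ is a convex free amalgam of predimension
$\delta(A)$, and hence is strong. The sets $E_i\setminus A$ are therefore the petals of a
convex fan over $B$. So the process stops after at most $\mu(B)$ steps, and all convex
images lie in one finite set.

For the last statement take $E=\cl(Ax)$. Having convex image is a first-order condition.
\end{proof}

\begin{lemma}\label{Def}
Let $M\in\Km$, let $(B,P)$ be good with $B$ convex in $M$, and put $N=M\otimes_BBP$. If $N$
contains a convex $(\mu(B')+1)$-fan of a good pair $(B',P')$, then one of the following
holds:
\begin{itemize}
\item[(i)] $B'\subseteq B$, and some petal lies in $P$ and has base $B'$ over $M$;
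\item[(ii)] $|B'|<|P|$, and at least two petals lie in $P$.
\end{itemize}
Moreover, $N\notin\Km$ is a first-order property of the tuple $B$ in $M$, uniformly for
$M\in\Km$.
\end{lemma}
\begin{proof}
By Lemma \ref{Amalg}, $M\leq N\in\K$. If $B'\subseteq M$, then (i) follows from $M\in\Km$,
Lemma \ref{Fan}(i) and (B2). Otherwise Lemma \ref{Fan}(ii) shows that at least
$\nu(B')+1\geq|B'|+1\geq2$ petals lie in $P$, which gives (ii).

In both cases the sizes of $B'$ and $P'$ are bounded in terms of $(B,P)$. Every sort of
vertices met by $B'P'$ is met by $BP$. This is because a vertex attached to a petal inside
$P$ either has the sort of a vertex of that petal, or is incident with one of its points
and so lies in $BP$. Hence only finitely many isomorphism types of pairs $(B',P')$ need
to be considered.

Finally, $N$ is obtained by adding finitely many elements to $M$, and their relations to
$x\in M\setminus B$ are determined by the quantifier-free type of $x$ over $B$. So the
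existence in $N$ of a convex copy of a given fan is expressed by a formula about $B$ in
$M$.
\end{proof}

\subsection{The theory}
By Lemma \ref{Def}, the following conditions on $M$ define a first-order theory $T^*$:
\begin{itemize}
\item[(T1)] $M\in\Km$, and $D$ is infinite;
\item[(T2)] $M\otimes_BBP\notin\Km$ for every good pair $(B,P)$ with $B$ convex in $M$.
\end{itemize}

\begin{lemma}\label{Exists}
There is a model of $T^*$ in which every $\Gamma_t$ embeds as a strong subset.
\end{lemma}
\begin{proof}
By Proposition \ref{MuAmalg}, applied along chains of minimal extensions, the finite
members of $\Km$ have the amalgamation property for strong embeddings. There are countably
many of them, and $\emptyset$ is strong in each. The usual Fra\"iss\'e construction gives
a countable $M\in\Km$ such that, whenever $A\leq M$ and $A\leq E\in\Km$ with $E$ finite,
$E$ embeds strongly in $M$ over $A$.

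On $\Gamma_t$ (Lemma \ref{Model}) and on any finite set of points, $\delta$ is strictly
increasing. So these structures contain no good pair and belong to $\Km$. They embed
strongly in $M$, and in particular (T1) holds.

Suppose that $N=M\otimes_BBP\in\Km$ for a good pair $(B,P)$, and let $A_0=\cl(B)$,
computed in $M$. By Lemma \ref{Alg} there is a finite $A\leq M$ containing $A_0$ and all
convex copies of $A_0P$ over $A_0$ in $M$. The set $AP$ is convex in $N$, so it belongs to
$\Km$, and $A\leq AP$. A strong embedding of $AP$ into $M$ over $A$ produces a convex copy
of $A_0P$ not contained in $A$. This contradiction proves (T2).
\end{proof}

\begin{lemma}\label{Points}
In a model $M$ of $T^*$, each vertex $v$ is incident with a finite set of points $\bar
p(v)$. Every strong set containing $\bar p(v)$ contains $v$, and $\dim(Xv)=\dim(X\bar
p(v))$ for all finite $X$.
\end{lemma}
\begin{proof}
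A vertex $v$ and one incident point $p$ form a good pair, and any $k$ points incident with
$v$ form a convex fan of it. So $|\bar p(v)|\leq\mu(v)$. By (T2), adding one more point
incident with $v$ alone creates a forbidden fan. Only case (i) of Lemma \ref{Def} is
possible, and it shows that this fan belongs to the pair $(v,p)$. Hence $|\bar
p(v)|=\mu(v)>\delta(v)$.

The set $Y=v\bar p(v)$ is convex and $\delta(Y)=\delta(v)<\delta(\bar p(v))$. So no strong
set meets $Y$ in exactly $\bar p(v)$. Conversely, adding the points of $\bar p(v)$ to a
finite convex set containing $v$ preserves convexity and does not increase $\delta$. The
equality of dimensions follows.
\end{proof}

\begin{prop}\label{SM}
The theory $T^*$ is complete and $D$ is strongly minimal. The Morley rank of a finite tuple
of points is its dimension $\dim$.
\end{prop}
\begin{proof}
Let $M,M'$ be $\omega$-saturated models. We show that the isomorphisms $f:A\to A'$ between
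finite strong subsets form a back-and-forth system. The empty map is one of them. By Lemma
\ref{Points}, it suffices to extend $f$ to a given point $p\in M$. Note that
$\dim(p/A)\leq1$.
\begin{itemize}
\item[(i)] Suppose $\dim(p/A)=1$. Then $\delta(Ap)=\delta(A)+1=\dim(Ap)$, so $Ap$ is strong
and $p$ is incident with nothing in $A$. By saturation there is a point $p'\in M'$ which
is not algebraic over $A'$. By Lemma \ref{Alg}, $\dim(p'/A')=1$. So we may send $p$ to
$p'$.
\item[(ii)] Suppose $\dim(p/A)=0$. Then $E=\cl(Ap)$ has predimension $\delta(A)$. Refine
$A\leq E$ to a chain of minimal extensions. Each step comes from a good pair, so by (T2)
its free amalgam with $M'$ is not in $\Km$. By Proposition \ref{MuAmalg} the steps embed
strongly in $M'$, one after another.
\end{itemize}
Hence $T^*$ is complete and these maps are elementary. By (i), the points with
$\dim(p/A)=1$ all have the same type over $A$, and it is not algebraic. All other points
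are algebraic over $A$, by Lemma \ref{Alg}. So $D$ is strongly minimal.

For finite $X$, the finite set $\cl(X)$ is invariant under automorphisms fixing $X$ in
every elementary extension, so it is algebraic over $X$. Therefore $p$ is algebraic over
$X$ exactly when $\dim(p/X)=0$. This proves the last statement.
\end{proof}

Let $T$ be the theory of $D$, equipped with all relations that are $\emptyset$-definable in
$T^*$. It is countable and strongly minimal, and Morley rank in $T$ is given by $\dim$.

\section{Witnessing the patterns}\label{Wit}

We work in an $\omega$-saturated elementary extension $M$ of the model of Lemma
\ref{Exists}. Each $\Gamma_t$ remains strong in $M$, since being strong is a
type-definable property of a finite tuple.

\begin{prop}\label{P1}
Part (i) of Theorem \ref{Main} holds for $T$.
\end{prop}
\begin{proof}
We may assume that $\rho$ is normalized. Let $t=(n,\rho)$, and identify the vertices of
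$\Gamma_t\leq M$ with their colours. Let $x_u$ enumerate $\bar p(u)$. By Lemma
\ref{Model}, every $X\subseteq\Gamma_t$ is strong. Lemma \ref{Points} and Proposition
\ref{SM} now give
$$\RM\bigl((x_u)_{u\in X}\bigr)=\dim(X)=w_t|X|-e_t\cdot\ed(X)+\rho(X).$$
Partners $u,u'$ are not adjacent, so the first two terms cancel when we compute
$I(x_u;x_{u'}\mid(x_k)_{k\in K})$. What remains is $I_\rho(u;u'\mid K)$.
\end{proof}

For the other two parts we translate independence into amalgamation. Proposition
\ref{Submod} gives the following, for finite strong sets $A$ and $B$:
\begin{equation}\label{Free}
\dim(AB)=\delta(A)+\delta(B)-\delta(A\cap B)\iff
\text{$AB$ is strong and is a free amalgam.}
\end{equation}

Fix a finite set of points $Q$ and a finite strong set $Z\supseteq Q$. For a tuple $x$ of
points of $Z$, define the \emph{flat}
$$[x]=\{z\in Z:\dim(z/Qx)=0\}.$$
Its closure lies in $Z$ and has dimension $\dim(Qx)$. So $[x]$ is strong and
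$\delta([x])=\dim(Qx)$. We write $O=[\emptyset]$. By Lemma \ref{Points}, a vertex of $Z$
belongs to $[x]$ exactly when its incident points are algebraic over $Qx$. Hence identities
between intersections of algebraic closures in $T$ pass to flats. In particular, if $x$ and
$y$ are independent over $Qu$, then $[xu]\cap[yu]=[u]$, and by (\ref{Free}) the set
$[xu]\cup[yu]$ is a strong free amalgam.

\begin{prop}\label{P2}
The theory $T$ interprets no infinite group.
\end{prop}
\begin{proof}
Suppose that a group of Morley rank $g>0$ is interpretable. Take independent generic
elements $g_1,g_2,g_3$ over a model containing its parameters. Each of the six elements
$$g_1,\quad g_2,\quad g_3,\quad g_1g_2,\quad g_2g_3,\quad g_1g_2g_3$$
is interalgebraic with a real tuple over the model, and hence over a finite subset $Q$ of
it, which we take to contain the parameters. Choose $Z$ containing these tuples. Denote
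their flats by $F_1,F_2,F_3,F_{12},F_{23},F_{123}$. Let $L_1,\ldots,L_4$ be the flats
generated by the triples
$$(F_1,F_2,F_{12}),\quad(F_2,F_3,F_{23}),\quad(F_{12},F_3,F_{123}),\quad
(F_1,F_{23},F_{123}).$$

We measure $\dim$ and $\delta$ over $O$. Each of the six flats $F$ has dimension $g$, and
any two of them are independent and meet in $O$. Each $L_i$ has dimension $2g$, and any two
of them together have dimension $3g$. So two of the $L_i$ meet exactly in the flat $F$
which they share.

By (\ref{Free}), $X=L_1L_2$ is strong, with $\delta(X)=3g$. The set $X\cap L_3=F_{12}F_3$
is strong of dimension $2g$, and $\dim(XL_3)=3g$. By (\ref{Free}) again, $XL_3$ is a strong
free amalgam over $F_{12}F_3$. In the same way $XL_4$ is a strong free amalgam over
$F_1F_{23}$. Their intersection $XF_{123}$ is strong, so $\delta(XF_{123})=3g$.

On the other hand, $P=F_{123}\setminus O$ is disjoint from $X$. By (B2),
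$$\base(P/X)\subseteq F_{12}F_3\cap F_1F_{23}=O.$$
So $XF_{123}=X\otimes_OF_{123}$ by (B1), and $\delta(XF_{123})=4g$. This is a
contradiction.
\end{proof}

\begin{prop}\label{P3}
The theory $T$ is $2$-ample and not $3$-ample.
\end{prop}
\begin{proof}
Proposition \ref{P1} yields Corollary \ref{Four}, so (L) fails in $T$. By Theorem \ref{CM}
in the appendix, $T$ is $2$-ample.

Suppose that real tuples $a_0,\ldots,a_3$ witness $3$-ampleness over a finite set $Q$, as
in Lemma \ref{Real}. Choose $Z$ containing them, and write $A_{ij\ldots}$ for
$[a_ia_j\ldots]$. The conditions on algebraic closures give
$$A_0\cap A_1=O,\qquad A_{01}\cap A_{02}=A_0,\qquad A_{012}\cap A_{013}=A_{01}.$$
The conditions on independence show that $A_{01}A_{12}$ and $A_{012}A_{23}$ are strong free
amalgams, over $A_1$ and $A_2$ respectively, and that $A_{012}\cap A_{023}=A_{02}$. We
deduce three identities.
\begin{itemize}
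\item $A_1\cap A_2=O$, since this set lies in $A_{01}\cap A_{02}=A_0$ and in $A_1$.
\item $A_0\cap A_2=O$, since this set lies in $A_{01}\cap A_{12}=A_1$ and in $A_0$.
\item $A_{012}\cap A_{03}=A_0$, since this set lies in both $A_{01}$ and $A_{02}$.
\end{itemize}

Put $A'=A_{23}\cap A_{03}$, which contains $a_3$. Then
$U=A_0A'=(A_{012}A_{23})\cap A_{03}$ is strong, and $A'\cap A_{012}=A_0\cap A_2=O$. We claim
that $U$ is a free amalgam of $A_0$ and $A'$ over $O$.

Let $x\in A_0\setminus O$ and $z\in A'\setminus O$. They lie on opposite sides of the free
amalgam $A_{012}A_{23}$, so they are neither adjacent nor incident. If they are vertices of
the same sort, they are neutral in $A_{012}A_{23}$, and any common neighbour $y$ there lies
in $A_2$. Now $y\in A_{12}$ is adjacent to $x\in A_{01}\setminus A_1$, and $A_{01}A_{12}$ is
a free amalgam over $A_1$. So $y\in A_1\cap A_2=O$. All the common neighbours thus lie in
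$U$, and the pair is neutral in $U$. This proves the claim.

By (\ref{Free}), $a_0$ is independent from $a_3$ over $Q$, a contradiction.
\end{proof}

Propositions \ref{P1}, \ref{P2} and \ref{P3} together prove Theorem \ref{Main}.

\begin{rmk}
The proof of Proposition \ref{P1} gives the whole rank function of the witnesses. Every
integer-valued submodular function on $\Omega_n$ becomes a Morley rank function after
adding an additive function, a constant, and a large multiple of $-\ed$.

We have not characterized all Morley rank functions, since we do not control the forking
between tuples which are not partners. In particular we do not know whether every entropy
function is a limit of multiples of Morley rank functions. We also leave open whether (L)
holds in the free group, which is $n$-ample for every $n$.
\end{rmk}

\appendix
\section{Appendix}

We prove two laws which do hold. The first shows that Corollary \ref{Four} cannot occur
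lower in the ample hierarchy.

\begin{thm}\label{CM}
Every CM-trivial strongly minimal theory satisfies \emph{(L)}.
\end{thm}
\begin{proof}
Since ranks are finite, every algebraically closed subset of the algebraic closure of a
finite tuple is itself the closure of a finite tuple. We treat such sets as tuples.

Suppose that $a$ is independent from $b$ over $c$. Put
$$c_0=\acleq(c)\cap\acleq(ab),\qquad a'=\acleq(ac)\cap\acleq(ab).$$
Then $a'\cap\acleq(c)=c_0$ and $\acleq(a'c)\cap\acleq(a'b)=a'$, and $a'$ is independent
from $b$ over $c$. As $(a',c,b)$ does not witness $2$-ampleness over $c_0$, the tuple $a$ is
independent from $b$ over $c_0$.

So in the hypothesis of (L) we may replace $c$ and $d$ by $c_0$ and the analogous $d_0$.
That is, we may assume $c,d\in\acleq(ab)$, and hence $I(c;d\mid ab)=0$. Expanding all terms
as ranks gives the identity
\begin{multline*}
I(a;b)+I(a;b\mid cd)+I(c;d\mid a)+I(c;d\mid b)\\
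=I(a;b\mid c)+I(a;b\mid d)+I(c;d)+I(c;d\mid ab).
\end{multline*}
The right-hand side is zero, so $I(a;b)=0$.
\end{proof}

The second shows that the pairs in Theorem \ref{Main} cannot be replaced by larger blocks.
For entropy it is due to Makarychev, Makarychev, Romashchenko and Vereshchagin \cite{MMRV},
extending Zhang and Yeung \cite{ZY98}. We check that their argument applies to forking.

\begin{thm}\label{Triple}
Any five tuples in a strongly minimal theory satisfy
\begin{multline*}
I(a;b)\leq I(a;b\mid c)+I(a;b\mid d)+I(c;d)\\
+I(a;b\mid z)+I(a;z\mid b)+I(b;z\mid a).
\end{multline*}
\end{thm}
\begin{proof}
The inequality depends only on the types of $abcd$ and $abz$. So we may assume that $z$ is
independent from $cd$ over $ab$. Put $q=I(z;ab)=I(z;abcd)$. Submodularity gives
\begin{align*}
I(z;a)+I(z;b)&\leq I(z;ac)+I(z;bc)\leq q+I(z;c)+I(a;b\mid c),\\
I(z;a)+I(z;b)&\leq I(z;ad)+I(z;bd)\leq q+I(z;d)+I(a;b\mid d),\\
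I(z;c)+I(z;d)&\leq q+I(c;d).
\end{align*}
Add these, and use the identity
$$2I(z;a)+2I(z;b)-3q=I(a;b)-I(a;b\mid z)-I(a;z\mid b)-I(b;z\mid a).\qedhere$$
\end{proof}

Every term in Theorem \ref{Triple} compares two members of the block $\{a,b,z\}$ or of the
block $\{c,d\}$, yet the inequality does not follow from submodularity. To see this,
consider the V\'amos function on $\{a,b,c,d\}$. It takes the value $2$ on singletons, $3$ on
the pairs other than $\{c,d\}$, and $4$ on all other non-empty sets. It is submodular, and
when $z$ is a duplicate of $c$ the inequality reads $1\leq0$.

\end{document}
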